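\documentclass[12pt,a4paper]{article}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}.\ }{\hfill$\lozenge$\par\vspace{11pt}}

\newcommand{\dic}{\vec{\chi}}
\renewcommand{\phi}{\varphi}

\title{On the minimum number of arcs in $k$-dicritical digraphs\\ of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
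\maketitle

\begin{abstract}
A digraph is $k$-dicritical if it is minimal with dichromatic number $k$. Let $d_k(n)$ be the least number of arcs in such a digraph on $n$ vertices, and let $g_k(n)$ be the least number of edges in a $k$-critical graph on $n$ vertices. A conjecture of Ore from 1967 predicts the value of $g_k(n)$, and a conjecture of Kostochka and Stiebitz asserts that $d_k(n)=2g_k(n)$. The predicted value is the sum of a linear and a periodic function of $n$. Gallai showed in 1963 that the periodic term is needed when $n<2k$. For larger $n$, the known lower bounds essentially miss this term, and they leave a gap of about $10\%$ when $n$ is close to $5k/2$. We prove that, for all $k\geq 4$ and $n\geq k+2$,
\[
(k-4)n+p(k-1-p)\;\leq\; d_k(n)\;\leq\; 2g_k(n)\;\leq\; kn+p(k-1-p),
\]
where $p$ is the remainder of $n-1$ modulo $k-1$. This determines the minimum average degree of a $k$-critical graph of any given order within an additive constant. It also shows that both conjectures hold up to a factor $1-4/k$, uniformly in $n$.
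\end{abstract}

\section{Introduction}

Let $G$ be a graph, and let $\chi(G)$ be its {\bf chromatic number}. We say that $G$ is {\bf $k$-critical} if $\chi(G)=k$ and all its proper subgraphs are $(k-1)$-colourable. For $k\geq 4$, such graphs exist exactly for the orders $n\geq k$ with $n\neq k+1$. We call these orders {\bf admissible}, and we write $g_k(n)$ for the least number of edges in a $k$-critical graph of order $n$.

The problem of determining $g_k(n)$ goes back to Dirac~\cite{Dirac}. Gallai~\cite{Gallai} solved it for $n<2k$ by showing that
\begin{equation}\label{eq:gallai}
g_k(k+p)=\frac{(k-1)(k+p)+p(k-p)}{2}-1\qquad\text{for } 2\leq p\leq k-1,
\end{equation}
and Kostochka and Stiebitz~\cite{KS99} showed that $g_k(2k)=k^2-3$. Larger critical graphs are obtained from smaller ones by the construction of Haj\'os~\cite{Hajos}, which gives
\begin{equation}\label{eq:hajos}
g_k(n+k-1)\leq g_k(n)+\binom{k}{2}-1 .
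\end{equation}
Ore suggested that this cannot be improved (see also~\cite[Problem 5.3]{JT}).

\begin{conjecture}[Ore~\cite{Ore}]\label{conj:ore}
Equality holds in~\eqref{eq:hajos} for all $k\geq 4$ and all admissible $n$.
\end{conjecture}

Together with the values above, the conjecture amounts to a closed formula. For integers $q\geq 1$ and $j\geq 0$, we define the {\bf periodic term}
\[
\pi_q(j)=p(q-p),\qquad\text{where $p$ is the remainder of $j$ modulo $q$,}
\]
and we set
\[
h_k(n)=\frac{k(n-1)+\pi_{k-1}(n-1)}{2}-\left\lceil\frac{n-1}{k-1}\right\rceil+1 .
\]
Then $g_k(n)\leq h_k(n)$, and Conjecture~\ref{conj:ore} says that equality always holds (Proposition~\ref{prop:upper}).

Lower bounds valid for all $n$ were given by Dirac~\cite{Dirac}, Gallai~\cite{Gallai}, Krivelevich~\cite{Kri}, and Kostochka and Stiebitz~\cite{KS99,KS03}. In 2014, Kostochka and Yancey~\cite{KY14} proved
\begin{equation}\label{eq:KY}
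g_k(n)\geq \frac12\left(k-\frac{2}{k-1}\right)(n-1)+1 .
\end{equation}
The right-hand side equals $h_k(n)$ when the periodic term vanishes, that is, when $n\equiv 1 \pmod{k-1}$. They later characterised the equality case~\cite{KY18}, which improves~\eqref{eq:KY} by $O(k)$ for the other orders.

All these bounds are essentially linear in $n$, whereas the periodic term can be as large as $(k-1)^2/4$. When $n$ is proportional to $k$, they therefore do not give the leading term of $g_k(n)$. For instance, if $n\sim 5k/2$, then~\eqref{eq:KY} gives about $\frac{10}{8}k^2$ edges and the best constructions have about $\frac{11}{8}k^2$. To our knowledge, the asymptotic value of $g_k(n)$ for $n\sim xk$ was not known for any non-integer $x>2$.

\medskip

Let now $D$ be a digraph. A {\bf $k$-dicolouring} of $D$ is a colouring of its vertices with $k$ colours under which no directed cycle is monochromatic. The least $k$ for which one exists is the {\bf dichromatic number} $\dic(D)$, introduced by Neumann-Lara~\cite{NL}. We say that $D$ is {\bf $k$-dicritical} if $\dic(D)=k$ and all its proper subdigraphs are $(k-1)$-dicolourable. We write $d_k(n)$ for the least number of arcs in a $k$-dicritical digraph of order $n$.

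A {\bf digon} is a directed cycle of length $2$. Replacing each edge of a $k$-critical graph by a digon gives a $k$-dicritical digraph, so $d_k(n)\leq 2g_k(n)$.

\begin{conjecture}[Kostochka and Stiebitz~\cite{KS20}]\label{conj:KS}
For all $k\geq 4$ and all admissible $n$, we have $d_k(n)=2g_k(n)$, and every extremal digraph arises from a $k$-critical graph in this way.
\end{conjecture}

Kostochka and Stiebitz~\cite{KS20} proved the directed analogue of~\eqref{eq:KY} for $k=4$, and Havet, Picasarri-Arrieta and Rambaud~\cite{HPR} described its equality case. Aboulker and Vermande~\cite{AV} obtained a general bound of the form $(k-\frac12-O(\frac1k))n-O(k)$. Picasarri-Arrieta and Stiebitz~\cite{PS} extended~\eqref{eq:gallai} to digraphs. Aboulker, Bellitto, Havet and Rambaud~\cite{ABHR}, whose paper is the starting point of the present one, discussed Conjecture~\ref{conj:KS} and studied the same problem for digraphs without digons. As for graphs, the bounds available for $n>2k$ miss the periodic term.

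\subsection*{Our results}

We show that the periodic term is present, with the conjectured coefficient, for graphs and for digraphs.

\begin{theorem}\label{thm:main}
Let $k\geq 2$. Every $k$-dicritical digraph on $n$ vertices has at least
\[
(k-4)n+\pi_{k-1}(n-1)
\]
arcs.
\end{theorem}

Combined with the known constructions, this gives the following.

\begin{corollary}\label{cor:sandwich}
For all $k\geq 4$ and all admissible $n$,
\[
(k-4)n+\pi_{k-1}(n-1)\;\leq\; d_k(n)\;\leq\; 2g_k(n)\;\leq\; 2h_k(n)\;\leq\; kn+\pi_{k-1}(n-1).
\]
In particular,
\[
h_k(n)-2n\leq g_k(n)\leq h_k(n)
\qquad\text{and}\qquad
\left(1-\frac4k\right)h_k(n)\leq \frac{d_k(n)}{2}\leq g_k(n)\leq h_k(n).
\]
\end{corollary}

So the minimum average degree of a $k$-critical graph of order $n$ is known within an additive error of $4$ for all $k$ and $n$. The earlier bounds left an uncertainty of up to about $k/10$. Moreover, the values predicted by Conjectures~\ref{conj:ore} and~\ref{conj:KS} are asymptotically correct as $k\to+\infty$, however $n$ depends on $k$. We do not prove the exact conjectures.

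When $n$ is proportional to $k$, we obtain the following limit, in which $\{x\}$ is the fractional part of $x$. Gallai's formula is the case $x\leq 2$.

\begin{corollary}\label{cor:limit}
Let $x\geq 1$ be a real number. If $k\to+\infty$ and $n/k\to x$ with $n$ admissible, then both $2g_k(n)/k^2$ and $d_k(n)/k^2$ tend to
\[
x+\{x\}\bigl(1-\{x\}\bigr).
\]
\end{corollary}

We deduce Theorem~\ref{thm:main} from a statement about digraphs in which some vertices are precoloured.

\begin{definition}
Let $q\geq 1$. A {\bf $q$-rooted digraph} is a digraph $D$ with $q$ distinguished vertices $x_1,\dots,x_q$, its {\bf roots}, any two of which are linked by a digon. The other vertices are {\bf free}, and $F(D)$ is the set of free vertices. We say that $D$ is {\bf critical} if it is not $q$-dicolourable, but $D-v$ is $q$-dicolourable for every $v\in F(D)$.

For $Y\subseteq F(D)$, let $a_D(Y)$ be the number of arcs with at least one end in $Y$. The {\bf potential} of $Y$ is
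\[
\rho_D(Y)=2q|Y|-a_D(Y),
\]
and we put $\rho(D)=\rho_D(F(D))$.
\end{definition}

\begin{theorem}\label{thm:potential}
If $D$ is a critical $q$-rooted digraph with $j$ free vertices, then
\[
\rho(D)\leq (q+1)j-\pi_q(j)+2\max\{j-q,0\}.
\]
\end{theorem}

We borrow from the potential method of Kostochka and Yancey~\cite{KY14} the idea of contracting the colour classes of a coloured subgraph and applying induction to the result. Its directed version appears in~\cite{KS20,ABHR}. That method usually continues with a study of the vertices of small degree and a discharging argument. This is ill-suited to our range, where the average degree must be shown to exceed $k$ by a positive proportion.

Instead, we use induction on the number of colours. We give the last colour to free vertices, one at a time, until it is available nowhere. Each such vertex is incident with at least $2q$ arcs, and in the extremal situation $\lceil j/q\rceil$ of them are used. This rounding produces the periodic term. The difficulty is that colouring a vertex may destroy criticality. We handle it with a second parameter, which records how much of the last colour is left, and with a bound that is superadditive in both parameters.

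Section~\ref{sec:tools} contains the facts we need about rooted digraphs, and Section~\ref{sec:upper} recalls the upper bound. The functions used in the induction are studied in Section~\ref{sec:functions}. The results above are proved in Section~\ref{sec:proof}.

\section{Notations}

Digraphs are finite and have no loops and no parallel arcs. Digons are allowed. Let $D$ be a digraph.
\begin{itemize}
\item $V(D)$ is its vertex set and $m(D)$ is its number of arcs.
\item For $Y\subseteq V(D)$, the subdigraph induced by $Y$ is $D[Y]$, and $D-Y=D[V(D)\setminus Y]$.
\item For disjoint $Y,Z\subseteq V(D)$, we write $m_D(Y,Z)$ for the number of arcs between $Y$ and $Z$, in either direction. We identify a vertex $v$ with the set $\{v\}$ in this notation. Thus $m_D(v,Z)\leq 2|Z|$.
\item For a real number $x$, we write $x^+=\max\{x,0\}$.
\end{itemize}

Suppose now that $D$ is $q$-rooted. We always denote its set of roots by $X$. The roots get distinct colours in any $q$-dicolouring, and we always name the colours so that $x_i$ has colour $i$. For $Y\subseteq F(D)$, we put
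\[
\sigma_D(Y)=2|Y|-m_D(x_q,Y)\qquad\text{and}\qquad \sigma(D)=\sigma_D(F(D)).
\]
So $\sigma_D(Y)$ counts the arcs that are missing between $Y$ and the last root. It lies between $0$ and $2|Y|$, and it is additive over disjoint sets.

\section{Properties of critical rooted digraphs}\label{sec:tools}

We start with the usual bound on the degrees, which goes back to~\cite{NL}.

\begin{lemma}\label{lem:degree}
Let $D$ be a critical $q$-rooted digraph. Every free vertex has in-degree and out-degree at least $q$. Consequently, every $Y\subseteq F(D)$ satisfies
\[
\rho_D(Y)\leq q|Y|\qquad\text{and}\qquad \rho_D(Y)\leq |Y|(|Y|-1).
\]
\end{lemma}

\begin{proof}
Let $v$ be free and take a $q$-dicolouring of $D-v$. If some colour were absent from the in-neighbours of $v$, or from its out-neighbours, we could give this colour to $v$. This proves the first assertion.

Counting the arcs with tail in $Y$ gives $a_D(Y)\geq q|Y|$. Summing the degrees over $Y$ counts the arcs of $D[Y]$ twice, so $a_D(Y)\geq 2q|Y|-m(D[Y])$. Finally, $m(D[Y])\leq |Y|(|Y|-1)$.
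\end{proof}

\begin{definition}
Let $D$ be a $q$-rooted digraph, let $X\subseteq P\subseteq V(D)$, and let $\phi$ be a $q$-dicolouring of $D[P]$. We obtain $D/\phi$ from $D$ by identifying each class $\phi^{-1}(i)$ with the root $x_i$, deleting loops, and keeping one copy of each set of parallel arcs. It is a $q$-rooted digraph whose set of free vertices is $V(D)\setminus P$.
\end{definition}

The next lemma is standard; see for instance~\cite[Section 7]{ABHR}.

\begin{lemma}\label{lem:contract}
If $D$ is not $q$-dicolourable, then there is a non-empty set $R\subseteq V(D)\setminus P$ such that $(D/\phi)[X\cup R]$ is critical.
\end{lemma}

\begin{proof}
Suppose that $D/\phi$ has a $q$-dicolouring $\psi$. Colour $D$ with $\phi$ on $P$ and with $\psi$ elsewhere. There must be a monochromatic directed cycle $C$, say of colour $i$. It is not contained in $P$, because $\phi$ is a dicolouring, and it is not disjoint from $P$, because $\psi$ is a dicolouring. So $C$ has a segment that starts in $\phi^{-1}(i)$, passes through at least one vertex outside $P$, and ends as soon as it returns to $\phi^{-1}(i)$. In $D/\phi$, this segment is a directed cycle through $x_i$ of colour $i$, a contradiction.

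Hence $D/\phi$ is not $q$-dicolourable. Choose $R$ minimal such that $(D/\phi)[X\cup R]$ is not $q$-dicolourable. It is non-empty because $|X|=q$.
\end{proof}

Repeated contractions split any set of free vertices into critical pieces.

\begin{lemma}\label{lem:pieces}
Let $D$ be a critical $q$-rooted digraph and let $Y\subseteq F(D)$. There are critical $q$-rooted digraphs $D_1,\dots,D_\ell$ such that $F(D_1),\dots,F(D_\ell)$ partition $Y$, and
\[
\rho_D(Y)\leq\sum_{i=1}^{\ell}\rho(D_i)
\qquad\text{and}\qquad
\sum_{i=1}^{\ell}\sigma(D_i)\leq\sigma_D(Y).
\]
\end{lemma}

\begin{proof}
We use induction on $|Y|$, taking $\ell=0$ if $Y$ is empty. Otherwise $D-Y$ has a $q$-dicolouring $\phi$, since $D$ is critical. By Lemma~\ref{lem:contract}, there is a non-empty $R\subseteq Y$ such that $D_1=(D/\phi)[X\cup R]$ is critical.

The arcs of $D_1$ incident with $R$ come from distinct arcs of $D$ that have an end in $R$ and no end in $Y\setminus R$. Hence $a_D(Y)\geq a_{D_1}(R)+a_D(Y\setminus R)$, that is,
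\[
\rho_D(Y)\leq \rho(D_1)+\rho_D(Y\setminus R).
\]
Every arc of $D$ between $R$ and $x_q$ is also an arc of $D_1$, so $\sigma(D_1)\leq\sigma_D(R)$. It remains to apply the induction hypothesis to $Y\setminus R$.
\end{proof}

\section{Dicritical digraphs with few arcs}\label{sec:upper}

The upper bound is known. We only check that it can be written in the form given in the introduction.

\begin{proposition}\label{prop:upper}
For all $k\geq 4$ and all admissible $n$,
\[
d_k(n)\leq 2g_k(n)\leq 2h_k(n)\leq kn+\pi_{k-1}(n-1).
\]
Moreover, Conjecture~\ref{conj:ore} holds if and only if $g_k(n)=h_k(n)$ for all such $k$ and $n$.
\end{proposition}

\begin{proof}
The first inequality was noted in the introduction, and the last is clear from the definition of $h_k$. We have $h_k(k)=\binom k2$ and $h_k(2k)=k^2-3$. For $2\leq p\leq k-2$, we have
\[
2h_k(k+p)=k(k+p-1)+p(k-1-p)-2=(k-1)(k+p)+p(k-p)-2 .
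\]
By~\eqref{eq:gallai} and~\cite{KS99}, it follows that $g_k(n)=h_k(n)$ for $n\in\{k\}\cup\{k+2,\dots,2k-2\}\cup\{2k\}$. Every admissible order is obtained from one of these by adding a non-negative multiple of $k-1$. Since $h_k(n+k-1)=h_k(n)+\binom k2-1$, both remaining assertions follow from~\eqref{eq:hajos}.
\end{proof}

\section{Properties of some functions}\label{sec:functions}

All variables in this section are non-negative integers.

\subsection{The bound with one parameter}

For $q\geq 1$, let $\Phi_q(j)$ be the maximum of $\sum_i s_i(s_i+1)$ over all ways of writing $j=\sum_i s_i$ with {\bf parts} $s_i\in\{0,\dots,q\}$. Write $j=bq+p$ with $0\leq p<q$. By convexity, the maximum is attained with $b$ parts equal to $q$ and one part equal to $p$. Hence
\[
\Phi_q(j)=bq(q+1)+p(p+1)=(q+1)j-\pi_q(j).
\]
In particular $\Phi_q(j+1)-\Phi_q(j)=2(p+1)$, so
\begin{equation}\label{eq:increment}
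2\leq \Phi_q(j+1)-\Phi_q(j)\leq 2q .
\end{equation}
The bound in Theorem~\ref{thm:potential} is
\[
\Lambda_q(j)=\Phi_q(j)+2(j-q)^+ .
\]

\begin{lemma}\label{lem:Lambda}
Let $q\geq 1$.
\begin{enumerate}[label=(\roman*)]
\item $\Lambda_q$ is increasing, and $\Lambda_q(j)=j(j+1)$ for $j\leq q$.\label{L:small}
\item $\Lambda_q(r)+\Lambda_q(t)\leq\Lambda_q(r+t)$ for all $r$ and $t$.\label{L:super}
\item If $r,t\geq q$, then $\Lambda_q(r)+\Lambda_q(t)+2q+2\leq\Lambda_q(r+t+1)$.\label{L:strong}
\item If $q\geq 2$ and $0\leq i\leq j$, then $\Lambda_{q-1}(j-i)+2\min\{j,qi\}\leq\Lambda_q(j)$.\label{L:step}
\end{enumerate}
\end{lemma}

\begin{proof}
Item~\ref{L:small} follows from the formula for $\Phi_q$. Putting two decompositions side by side shows that $\Phi_q(r)+\Phi_q(t)\leq\Phi_q(r+t)$. Moreover $(r-q)^++(t-q)^+\leq(r+t-q)^+$, and the two sides differ by exactly $q$ when $r,t\geq q$. This gives~\ref{L:super} and, together with~\eqref{eq:increment}, it gives~\ref{L:strong}.

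\medskip

To prove~\ref{L:step}, we first show that
\begin{equation}\label{eq:Phistep}
\Phi_{q-1}(j-i)+2\min\{j,qi\}\leq\Phi_q(j).
\end{equation}
Take a decomposition of $j-i$ that attains $\Phi_{q-1}(j-i)$ and in which all parts but at most one equal $q-1$. Increasing a part from $s$ to $s+1$ adds $2(s+1)$ to the sum.
\begin{itemize}
\item If at least $i$ parts equal $q-1$, we increase $i$ of them by one. This adds $2qi$.
\item Otherwise there are at most $i$ parts. We add parts equal to $0$ until there are exactly $i$, and increase each part by one. This adds $2((j-i)+i)=2j$.
\end{itemize}
In both cases we obtain a decomposition of $j$ with parts at most $q$, which proves~\eqref{eq:Phistep}.

If $i\geq 1$ or $j<q$, then $(j-i-(q-1))^+\leq(j-q)^+$, and~\ref{L:step} follows from~\eqref{eq:Phistep}. There remains the case $i=0$ and $j\geq q$. By~\eqref{eq:increment} for $q-1$, and by~\eqref{eq:Phistep} with $i=1$,
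\[
\Phi_{q-1}(j)\leq\Phi_{q-1}(j-1)+2(q-1)\leq\Phi_q(j)-2 .
\]
Adding $2(j-q+1)$ to both ends gives $\Lambda_{q-1}(j)\leq\Lambda_q(j)$, as required.
\end{proof}

\subsection{The bound with two parameters}

For $q\geq 2$, we interpolate between $\Lambda_{q-1}$ and $\Lambda_q$ by setting
\[
\Gamma_q(j,\sigma)=\max_{0\leq i\leq j}\Bigl(\Lambda_{q-1}(j-i)+\min\{\sigma,2qi\}\Bigr).
\]
One may think of $i$ as the number of vertices that will still be given the last colour.

\begin{lemma}\label{lem:Gamma}
Let $q\geq 2$ and write $\Gamma=\Gamma_q$.
\begin{enumerate}[label=(\roman*)]
\item $\Gamma(j,\sigma)$ is non-decreasing in $\sigma$, and $\Gamma(j,0)=\Lambda_{q-1}(j)$. In particular $\Gamma(j,0)=j(j+1)$ for $j\leq q-1$.\label{G:zero}
\item $\Gamma(1,\sigma)\geq\min\{\sigma,2q\}$.\label{G:one}
\item If $\sigma\leq 2j$, then $\Gamma(j,\sigma)\leq\Lambda_q(j)$.\label{G:top}
\item $\Gamma(r,\sigma)+\Gamma(t,\tau)\leq\Gamma(r+t,\sigma+\tau)$ for all $r,t,\sigma,\tau$.\label{G:super}
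\item If $r,t\geq q$, $\sigma\leq 2r$ and $\tau\leq 2t$, then $\Gamma(r,\sigma)+\Gamma(t,\tau)+2q\leq\Gamma(r+t+1,\sigma+\tau)$.\label{G:strong}
\end{enumerate}
\end{lemma}

\begin{proof}
Item~\ref{G:zero} follows from Lemma~\ref{lem:Lambda}~\ref{L:small}. For~\ref{G:one}, take $i=1$. Item~\ref{G:top} follows from Lemma~\ref{lem:Lambda}~\ref{L:step}.

Let $i_1$ and $i_2$ attain the maxima that define $\Gamma(r,\sigma)$ and $\Gamma(t,\tau)$, and put $i=i_1+i_2$. Then
\begin{equation}\label{eq:min}
\min\{\sigma,2qi_1\}+\min\{\tau,2qi_2\}\leq\min\{\sigma+\tau,2qi\}.
\end{equation}
Together with Lemma~\ref{lem:Lambda}~\ref{L:super}, this proves~\ref{G:super}.

Assume now the hypotheses of~\ref{G:strong}. Since $\sigma\leq 2r$, the term $\min\{\sigma,2qi_1\}$ is constant for $i_1\geq\lceil r/q\rceil$. As $\Lambda_{q-1}$ is increasing, we must have $i_1\leq\lceil r/q\rceil$. The function $r\mapsto r-\lceil r/q\rceil$ is non-decreasing and equals $q-1$ at $r=q$, so $r-i_1\geq q-1$. In the same way $t-i_2\geq q-1$. Lemma~\ref{lem:Lambda}~\ref{L:strong}, applied with $q-1$ in place of $q$, now gives
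\[
\Lambda_{q-1}(r-i_1)+\Lambda_{q-1}(t-i_2)+2q\leq\Lambda_{q-1}(r+t+1-i).
\]
Adding~\eqref{eq:min} proves~\ref{G:strong}.
\end{proof}

\section{Proof of Theorem~\ref{thm:potential}}\label{sec:proof}

\begin{theorem*}[Theorem~\ref{thm:potential} restated]
If $D$ is a critical $q$-rooted digraph with $j$ free vertices, then $\rho(D)\leq\Lambda_q(j)$.
\end{theorem*}

\subsection{Properties of a minimal counterexample}

Suppose that the theorem is false, and let $q$ be the least integer for which it fails. A critical $1$-rooted digraph with $j$ free vertices has potential at most $j\leq\Lambda_1(j)$ by Lemma~\ref{lem:degree}, so $q\geq 2$. Write $\Gamma=\Gamma_q$. By Lemma~\ref{lem:Gamma}~\ref{G:top}, there is a critical $q$-rooted digraph $D$ such that
\begin{equation}\label{eq:counter}
\rho(D)>\Gamma\bigl(|F(D)|,\sigma(D)\bigr).
\end{equation}
Among all critical $q$-rooted digraphs satisfying~\eqref{eq:counter}, we choose $D$ with the fewest free vertices. Put $F=F(D)$ and $j=|F|$.

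\begin{claim}\label{cl:subsets}
Every proper subset $Y$ of $F$ satisfies $\rho_D(Y)\leq\Gamma(|Y|,\sigma_D(Y))$.
\end{claim}

\begin{proofclaim}
Let $D_1,\dots,D_\ell$ be given by Lemma~\ref{lem:pieces}. Each of them has fewer than $j$ free vertices, so none satisfies~\eqref{eq:counter}. By Lemma~\ref{lem:Gamma}~\ref{G:super} and~\ref{G:zero},
\[
\rho_D(Y)\leq\sum_{i=1}^{\ell}\Gamma\bigl(|F(D_i)|,\sigma(D_i)\bigr)\leq\Gamma\bigl(|Y|,\sigma_D(Y)\bigr).
\]
\end{proofclaim}

\begin{claim}\label{cl:y}
Some free vertex is not linked to $x_q$ by a digon.
\end{claim}

\begin{proofclaim}
Otherwise $\sigma(D)=0$, and $x_q$ is linked by a digon to every other vertex of $D$. An induced subdigraph $H$ of $D$ that contains $x_q$ is then $q$-dicolourable if and only if $H-x_q$ is $(q-1)$-dicolourable. So $D-x_q$ is a critical $(q-1)$-rooted digraph with the same free vertices. Deleting $x_q$ removes exactly $2j$ arcs incident with $F$, so
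\[
\rho(D-x_q)=2(q-1)j-\bigl(a_D(F)-2j\bigr)=\rho(D).
\]
By the choice of $q$, we get $\rho(D)\leq\Lambda_{q-1}(j)=\Gamma(j,0)$, contrary to~\eqref{eq:counter}.
\end{proofclaim}

\subsection{Colouring one vertex}

Let $y$ be a vertex given by Claim~\ref{cl:y}. Giving colour $q$ to $y$ defines a $q$-dicolouring $\phi$ of $D[X\cup\{y\}]$. By Lemma~\ref{lem:contract}, there is a non-empty set $R\subseteq F\setminus\{y\}$ such that $D'=(D/\phi)[X\cup R]$ is critical. Put
\[
Z=F\setminus(R\cup\{y\}),\qquad r=|R|,\qquad t=|Z|,
\]
so that $j=r+t+1$. The set $Z$ may be empty.

The digraph $D'$ differs from $D[X\cup R]$ only by some new arcs between $R$ and $x_q$, which come from distinct arcs between $R$ and $y$. Let $\delta$ be the number of new arcs. Then
\begin{equation}\label{eq:delta}
0\leq\delta\leq m_D(y,R)\leq 2r\qquad\text{and}\qquad\sigma(D')=\sigma_D(R)-\delta .
\end{equation}
Since $r<j$, the choice of $D$ gives
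\begin{equation}\label{eq:Dprime}
\rho(D')\leq\Gamma\bigl(r,\sigma_D(R)-\delta\bigr).
\end{equation}

We can count $y$ either together with $Z$ or on its own.

\begin{claim}\label{cl:count}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item $\rho(D)=\rho(D')+\delta+\rho_D(Z\cup\{y\})$.\label{C:with}
\item $\rho(D)=\rho(D')+\theta+\rho_D(Z)$, where $\theta\leq 2q$ and $\theta\leq\delta+2t$.\label{C:alone}
\end{enumerate}
\end{claim}

\begin{proofclaim}
An arc of $D$ incident with $F$ either has an end in $Z\cup\{y\}$, or is an arc of $D[X\cup R]$ incident with $R$. There are $a_{D'}(R)-\delta$ arcs of the second kind. Hence $a_D(F)=a_{D'}(R)-\delta+a_D(Z\cup\{y\})$, which is~\ref{C:with}.

Next, $a_D(Z\cup\{y\})=a_D(Z)+m_D(y,X\cup R)$. So the equality in~\ref{C:alone} holds with
\[
\theta=\delta+2q-m_D(y,X\cup R).
\]
By~\eqref{eq:delta}, we have $\theta\leq 2q$. By Lemma~\ref{lem:degree}, the vertex $y$ is incident with at least $2q$ arcs, so $2q-m_D(y,X\cup R)\leq m_D(y,Z)\leq 2t$. This gives $\theta\leq\delta+2t$.
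\end{proofclaim}

We now distinguish three cases according to the sizes of $Z$ and $R$.

{\medskip\noindent\bf Case 1:} $t\leq q-1$.

By Lemma~\ref{lem:degree}, we have $\rho_D(Z)\leq t(t-1)$. Claim~\ref{cl:count}~\ref{C:alone} gives $\theta\leq\min\{\delta,2q\}+2t$. Using~\eqref{eq:Dprime} and then Lemma~\ref{lem:Gamma}~\ref{G:zero}, \ref{G:one} and~\ref{G:super}, we obtain
\begin{align*}
\rho(D)&\leq\Gamma\bigl(r,\sigma_D(R)-\delta\bigr)+\min\{\delta,2q\}+t(t+1)\\
&\leq\Gamma\bigl(r,\sigma_D(R)-\delta\bigr)+\Gamma(1,\delta)+\Gamma(t,0)\\
&\leq\Gamma\bigl(j,\sigma_D(R)\bigr).
\end{align*}

{\medskip\noindent\bf Case 2:} $r\leq q-1$.

Lemma~\ref{lem:degree} applied to $D'$ gives $\rho(D')\leq r(r-1)$. By~\eqref{eq:delta} and Lemma~\ref{lem:Gamma}~\ref{G:zero}, it follows that $\rho(D')+\delta\leq r(r+1)=\Gamma(r,0)$. As $R$ is non-empty, Claim~\ref{cl:subsets} applies to $Z\cup\{y\}$. By Claim~\ref{cl:count}~\ref{C:with} and Lemma~\ref{lem:Gamma}~\ref{G:super},
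\[
\rho(D)\leq\Gamma(r,0)+\Gamma\bigl(t+1,\sigma_D(Z\cup\{y\})\bigr)\leq\Gamma\bigl(j,\sigma_D(Z\cup\{y\})\bigr).
\]

{\medskip\noindent\bf Case 3:} $r\geq q$ and $t\geq q$.

We use Claim~\ref{cl:count}~\ref{C:alone} with $\theta\leq 2q$, together with~\eqref{eq:Dprime} and Claim~\ref{cl:subsets} for $Z$. By Lemma~\ref{lem:Gamma}~\ref{G:strong},
\[
\rho(D)\leq\Gamma\bigl(r,\sigma_D(R)-\delta\bigr)+2q+\Gamma\bigl(t,\sigma_D(Z)\bigr)\leq\Gamma\bigl(j,\sigma_D(R\cup Z)-\delta\bigr).
\]

\medskip

In each case the second argument of $\Gamma$ in the final bound is at most $\sigma(D)$. Hence $\rho(D)\leq\Gamma(j,\sigma(D))$, which contradicts~\eqref{eq:counter}. Theorem~\ref{thm:potential} is proved.\qed

\subsection{Back to dicritical digraphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be a $k$-dicritical digraph of order $n$, and put $q=k-1$. Pick any vertex $x_1$ of $D$, add new vertices $x_2,\dots,x_q$, and link any two of $x_1,\dots,x_q$ by a digon. Call the resulting $q$-rooted digraph $D^*$. It is not $q$-dicolourable. For every free vertex $v$, a $q$-dicolouring of $D-v$ extends to $D^*-v$ by giving the new vertices the $q-1$ colours not used on $x_1$. So $D^*$ is critical.

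It has $n-1\geq q$ free vertices, and the arcs incident with them are exactly the arcs of $D$. By Theorem~\ref{thm:potential},
\begin{align*}
m(D)=2q(n-1)-\rho(D^*)&\geq (q-3)(n-1)+\pi_q(n-1)+2q\\
&=(k-4)n+\pi_{k-1}(n-1)+k+2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:sandwich} and~\ref{cor:limit}]
Write $\pi=\pi_{k-1}(n-1)$. The first chain of inequalities in Corollary~\ref{cor:sandwich} is Theorem~\ref{thm:main} together with Proposition~\ref{prop:upper}. Its two ends differ by $4n$, and $(k-4)n+\pi\geq(1-4/k)(kn+\pi)$. The other inequalities follow.

For Corollary~\ref{cor:limit}, note that $\pi=(k-1)^2\{z\}(1-\{z\})$ with $z=\frac{n-1}{k-1}$, and that the function $z\mapsto\{z\}(1-\{z\})$ is continuous.
\end{proof}

\section{Conclusion and further research}

We have located $g_k(n)$ and $d_k(n)/2$ between $h_k(n)-2n$ and $h_k(n)$ for all $k\geq 4$ and all admissible $n$. Conjectures~\ref{conj:ore} and~\ref{conj:KS} ask for equality with $h_k(n)$, and our argument does not reach that precision. For example, in Case~3 we bound the contribution of $y$ by $2q$ without looking at how its arcs are divided between $R$ and $Z$. The term $2(j-q)^+$ in $\Lambda_q$ is there to pay for this.

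For graphs, Theorem~\ref{thm:main} improves on~\eqref{eq:KY} roughly when the periodic term exceeds $4n$. This can happen only for $n$ up to about $k^2/16$. For larger orders, \eqref{eq:KY} is the better bound, and the periodic term is of lower order. It would still be interesting to know that it is present.

\begin{problem}
Is $h_k(n)-g_k(n)=o(k^2)$ as $k\to+\infty$, uniformly in $n$?
\end{problem}

By Corollary~\ref{cor:sandwich}, the answer is positive when $n=o(k^2)$.

\medskip

The second part of Conjecture~\ref{conj:KS} says that every arc of an extremal digraph lies in a digon. Our proof only counts arcs, so it gives no information on this.

\begin{problem}
Suppose that a $k$-dicritical digraph $D$ of order $n$ has $(1+o(1))\,d_k(n)$ arcs as $k\to+\infty$. Must all but $o(m(D))$ of its arcs lie in digons?
\end{problem}

Finally, the induction relies on all vertices choosing from the same $k-1$ colours, so that exhausting one colour shortens the common palette. This fails for list colouring.

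\begin{problem}
Is there a constant $C$ with the following property? If every vertex of a graph $G$ of order $n$ has a list of $k-1$ colours, and $G$ is minimal not colourable from these lists, then $G$ has at least $h_k(n)-Cn$ edges.
\end{problem}

\end{document}
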